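\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vc}{\mathbf}
\newcommand{\vl}{\boldsymbol{\lambda}}
\newcommand{\oQ}{\overline{\mathbf{Q}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{{(n)}}

\begin{document}

\title{Fluid Limits of an Overloaded Polling Model\\ under First Moment Assumptions}
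\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the fluid limits of an overloaded cyclic polling model with multigated service. Arrivals form renewal processes, switchover times are allowed, and the interarrival and service times need only have finite means. For constant gating indices, we prove almost sure fluid asymptotics with respect to an explicit deterministic clock. We also give a necessary and sufficient condition for almost sure convergence under the geometric scaling of Remerova, Foss and Zwart. For Poisson arrivals, it is exactly their $B\log B$ condition. For random gating indices, convergence in probability fails along every deterministic sequence of scales. Instead, the scaled process converges in distribution, along all real scales, to a self-similar process. The only possible exceptions form an explicit family of two-queue models, whose limits we find as well.

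\vspace{2ex}\textit{Keywords:} Cyclic polling, overload, fluid limit, renewal arrivals, Seneta--Heyde norming, products of random matrices.

\vspace{2ex}\textit{MSC2020:} Primary 60K25, 60F17; Secondary 60K05, 90B22.
\end{abstract}

\section{Introduction}

A polling model consists of several queues that share one server, which attends to them in turn. Such models arise in communication networks, production and road traffic; see Takagi~\cite{Takagi} for the classical theory. Most of that theory concerns stable systems with Poisson input. A central tool, due to Resing~\cite{Resing}, is that for disciplines such as gated and exhaustive service the queue lengths at the starts of successive cycles form a multitype branching process. Critically loaded systems have been studied since the work of Coffman {\it et al.}~\cite{Coffman}.

Less is known in overload. MacPhee {\it et al.}~\cite{MMPV} studied the order in which a transient system with state-dependent routing visits its queues. Fluid limits were obtained by Remerova, Foss \& Zwart~\cite{RFZ} for cyclic routing and the multigated disciplines of van Wijk {\it et al.}~\cite{Wijk}. Under these disciplines, a visit consists of a number of gated phases, called its gating index. The model of~\cite{RFZ} starts empty and has Poisson arrivals and zero switchover times. Each queue is stable in isolation, and the service times satisfy $\ex B_i\log B_i<\infty$. The main theorem of~\cite{RFZ} states that the queue length process obeys
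\begin{equation}\label{eq:RFZ}
\vc{Q}(\rho^n\cdot)/\rho^n\to\xi\,\oQ(\cdot/\xi)\quad\text{a.s., uniformly on compact sets},
\end{equation}
where $\rho>1$ is a Perron root, $\oQ$ is a deterministic piecewise linear function, and $\xi\in[1,\rho)$ is random. The proof rests on the Kesten--Stigum theorem~\cite{KS}. Liu {\it et al.}~\cite{Liu} and Wang {\it et al.}~\cite{Wang} carried the branching approach over to customer rerouting and to general branching-type disciplines.

Here we treat multigated service with renewal arrivals, for which there is no embedded branching process. We allow switchover times, assume no more than finite means for the interarrival and service times, and allow a queue with bounded gating index to be overloaded by itself. There are two main results.

For \emph{constant} gating indices (Theorem~\ref{th:const}), the convergence~\eqref{eq:RFZ} always holds once $\rho^n$ is replaced by an explicit deterministic sequence. We find all sequences that work, and an integral test decides whether $\rho^n$ is among them. For Poisson arrivals, the test shows that the moment condition of~\cite{RFZ} is necessary. For renewal arrivals it is not, since long interarrival times can compensate for long service times.

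For \emph{random} gating indices (Theorem~\ref{th:random}), the answer is of a different kind. Apart from an explicit family of two-queue models, which we treat separately, $\vc{Q}(x\cdot)/x$ converges in distribution as $x\to\infty$ through the reals, and the limit is self-similar. Convergence in probability never holds. This corrects~\cite{RFZ}, where~\eqref{eq:RFZ} is stated for random indices too. The customers present at a polling instant share one gating index, so their offspring are independent only conditionally on it. Thus the embedded process of~\cite{RFZ} is a branching process in a random environment, as in Vatutin~\cite{Vatutin}. For constant indices this difficulty does not arise.

Both phenomena are visible with two queues. Let the loads be $r_1,r_2<1$ with $r_1+r_2>1$, and let queue~$2$ be served exhaustively. A cycle that starts at a large time~$t$ and gates queue~$1$ exactly $k$ times ends near time
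\[
\Big(1+(1+r_1+\dots+r_1^{k-1})\,\frac{r_1+r_2-1}{1-r_2}\Big)t.
\]
If $k$ is constant, the logarithms of the cycle starts are nearly equally spaced, and the question is whether the errors add up. Up to time~$t$, the system has typically met no interarrival or service time of order~$t$. So it runs with the loads given by the means truncated at~$t$, and we show that the remaining errors form a convergent series. If $k$ is drawn afresh at every visit, the logarithms of the cycle starts are close to a random walk, and the fluid limit is governed by the renewal theorem.

Our proofs describe the state by the times since the queues were last gated. In these coordinates, the dynamics is a perturbed product of non-negative matrices. Several ingredients have precedents. Random matrix products were used for recurrence questions in polling by MacPhee {\it et al.}~\cite{MMPP}. Norming without an $x\log x$ moment is the subject of the Seneta--Heyde theorem, where truncated means are a standard device; see Asmussen \& Hering~\cite{AH}. Its multitype version, due to Hoppe~\cite{Hoppe}, applies to the embedded process when arrivals are Poisson and indices are constant. Our renewal argument follows the harmonic function method used by Kesten~\cite{Kesten}, and its transfer to the queueing system is in the spirit of Melfi~\cite{Melfi}. Non-arithmeticity is commonly proved from the spectral radii of products $a^mb^n$, under irreducibility or density hypotheses~\cite{GU,GQX}. We combine that idea with an explicit characteristic polynomial to list all the arithmetic models.

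Section~\ref{sec:model} describes the model. Section~\ref{sec:matrices} introduces the matrices and the limit processes, and Section~\ref{sec:fluid} states the main results. Sections~\ref{sec:proofs3} and~\ref{sec:proofs4} contain the proofs for Sections~\ref{sec:matrices} and~\ref{sec:fluid}, respectively. The characteristic polynomial is computed in the Appendix.

\paragraph{Notation}
Vectors are boldface $I$-dimensional rows, and inequalities between them are coordinate-wise. We write $\vc{e}_i$ for the unit vectors, $\vc{1}$ for the vector of ones, $\times$ for the coordinate-wise product and $|\cdot|$ for the $L_1$-norm. Put $\cone:=[0,\infty)^I\setminus\{\vc{0}\}$. The spectral radius of a matrix~$a$ is $\rho(a)$, and the fractional part of a real~$x$ is $\{x\}$. The letters $c,C$ denote positive constants that may change from line to line.

For c\`adl\`ag paths on $[0,\infty)$, put
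\[
\D_x\vc{z}:=\vc{z}(x\cdot)/x,\qquad d(\vc{z},\vc{z}'):=\sum_{m\geq1}2^{-m}\Big(1\wedge\sup_{t\leq m}|\vc{z}(t)-\vc{z}'(t)|\Big).
\]
Convergence of paths means convergence in~$d$, that is, uniform convergence on compact sets. A \emph{test function} is a bounded measurable functional that is Lipschitz for~$d$. Test functions suffice to establish convergence in distribution in the Skorokhod space.

\section{Model description}\label{sec:model}

\paragraph{Cyclic polling}
There are $I\geq2$ queues with infinite buffers, each served in the order of arrival, and one server of unit speed. The system is empty at time~$0$. Time is divided into \emph{sessions} $[t^\n,t^{(n+1)})$, $n\geq0$, with $t^{(0)}=0$. In session~$n$, the server visits queues $1,\dots,I$ in this order, and the visit to queue~$i$ is followed by a switchover time $S_i^\n\geq0$. If all switchover times vanish a.s.\ and the system is empty at~$t^\n$, then session~$n$ begins with a wait for the next arrival. The server waits in no other situation.

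\paragraph{Multigated service}
The visit to queue~$i$ in session~$n$ has a \emph{gating index} $X_i^\n\in\{0,1,\dots,\infty\}$ and consists of that many \emph{phases}. At the start of a phase the queue is \emph{gated}, and the phase serves exactly the customers present in the queue at that instant. If there are none, this phase and the remaining phases of the visit have length zero. The indices $0$, $1$ and $\infty$ give a skipped, a gated and an exhaustive visit, respectively.

\paragraph{Stochastic assumptions}
The interarrival times $A_i^{(k)}$ and service times $B_i^{(k)}$, $k\geq1$, at queue~$i$ are copies of positive random variables $A_i$ and $B_i$ with finite means $1/\lambda_i$ and $1/\mu_i$. The $S_i^\n$ and $X_i^\n$ are copies of random variables $S_i$ and $X_i$. All these \emph{primitives} are mutually independent. Put
\[
\vl:=(\lambda_1,\dots,\lambda_I),\qquad r_i:=\lambda_i/\mu_i,\qquad \vc{r}:=(r_1,\dots,r_I),\qquad R:=r_1+\dots+r_I.
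\]
The following assumptions are in force throughout.

\begin{assumption}\label{ass:load}
We have $R>1$. For each~$i$, $\pr\{X_i=0\}<1$, and either $r_i<1$ or $X_i$ is bounded by a finite constant.
\end{assumption}

\begin{assumption}\label{ass:switch}
For each~$i$, $\ex\log^+S_i<\infty$.
\end{assumption}

For $I=2$ we adopt two conventions. First, if just one queue is always served exhaustively, we label it~$2$. This is harmless, as the proofs do not depend on the queue at which the server starts or waits. Second, if $X_2=\infty$ a.s., or if both indices take values in $\{0,\infty\}$, we assume that $X_1,X_2\geq1$. In these cases a skipped visit only returns the server to a queue it has just emptied. In the model of~\cite{RFZ}, conditioning the indices to be positive then leaves the law of the queue length process unchanged, so every model of~\cite{RFZ} is covered.

We study $\vc{Q}(\cdot)=(Q_1,\dots,Q_I)(\cdot)$, where $Q_i(t)$ counts the customers at queue~$i$ at time~$t$.

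\section{Connection with products of random matrices}\label{sec:matrices}

This section describes the fluid version of the model, in which work arrives at queue~$i$ at constant rate~$r_i$ and switching is instantaneous. The proofs are in Section~\ref{sec:proofs3} and the Appendix.

The \emph{age} $y_i$ of queue~$i$ is the time since it was last gated, or since time~$0$ if it has not been gated yet. Between phases, queue~$i$ contains exactly what has arrived during the last $y_i$ time units. Put $s_i(k):=\sum_{0\leq l<k}r_i^l$. By Assumption~\ref{ass:load}, $s_i(X_i)$ is bounded. A fluid visit to queue~$i$ with index~$k$ lasts $r_is_i(k)y_i$ and changes the age vector $\vc{y}$ to
\[
\vc{y}V_i(k):=\vc{y}+s_i(k)\,y_i\,(r_i\vc{1}-\vc{e}_i).
\]
The new age of queue~$i$ is $r_i^ky_i$, where $r_i^\infty:=0$, so the matrix $V_i(k)$ is non-negative. With the norm
\[
\|\vc{y}\|:=\frac{1}{R-1}\sum_{i=1}^Ir_i|y_i|,
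\]
the duration of the visit equals $\|\vc{y}V_i(k)\|-\|\vc{y}\|$. Thus the norm plays the role of time.

Let $\X$ be the set of values that $\vc{X}:=(X_1,\dots,X_I)$ takes with positive probability. For $\vc{k}\in\X$, the \emph{session matrix} is $M(\vc{k}):=V_1(k_1)\cdots V_I(k_I)$, and $\rho(\vc{k}):=\rho(M(\vc{k}))$. We call $\vc{k}$, and the corresponding session and matrix, \emph{full} if all $k_i\geq1$. Let $\Gamma$ be the set of finite products of session matrices with at least one full factor.

\begin{lemma}\label{lem:matrix}
There are constants $C_0<\infty$ and $\kappa\in(0,1)$ such that the following hold for all $\vc{y},\vc{y}'\in\cone$.

\textup{(a)} Every session matrix $M$ satisfies $\|\vc{y}\|\leq\|\vc{y}M\|\leq C_0\|\vc{y}\|$. If $M$ is full, then
\begin{equation}\label{eq:doeblin}
\|\vc{y}M\|\geq R\|\vc{y}\|\quad\text{and}\quad\vc{y}M/\|\vc{y}\|\geq\kappa\,\vc{y}'M/\|\vc{y}'\|.
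\end{equation}

\textup{(b)} If $a\in\Gamma$ has $m$ full factors, the distance between $\vc{y}a/\|\vc{y}a\|$ and $\vc{y}'a/\|\vc{y}'a\|$ is at most $C(1-\kappa)^m$.

\textup{(c)} For $a\in\Gamma$, the number $\rho(a)\geq R$ is an algebraically simple eigenvalue, and $a^m/\rho(a)^m\to\vc{u}^T\vc{v}$. Here $\vc{u}$ and $\vc{v}$ are non-negative right and left eigenvectors, $\vc{v}\vc{u}^T=1$, all $u_j$ are positive, and $v_j=0$ only if column~$j$ of~$a$ vanishes.
\end{lemma}

The growth factors $\rho(\vc{k})$ solve an explicit equation.

\begin{lemma}\label{lem:char}
Let $\vc{k}\in\X$ and $s_i:=s_i(k_i)$. Then
\begin{equation}\label{eq:char}
(z-1)\det(z-M(\vc{k}))=z\prod_{i=1}^I(z-1+s_i)-\prod_{i=1}^I\big((1+r_is_i)(z-1)+s_i\big).
\end{equation}
If $\vc{k}$ is full, then $1$ is a simple root of~\eqref{eq:char}, and $\rho(\vc{k})$ is the only solution $z>1$ of
\begin{equation}\label{eq:rho}
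z=\prod_{i=1}^I\Big(1+\frac{r_is_i(z-1)}{z-1+s_i}\Big).
\end{equation}
As a function of the loads, $\rho(\vc{k})$ is then smooth near~$\vc{r}$, with positive partial derivatives.
\end{lemma}

As in renewal theory, there is a lattice case and a non-lattice case.

\begin{definition}
The model is \emph{arithmetic} if $\{\log\rho(a):a\in\Gamma\}\subset h\ZZ$ for some $h>0$. The largest such~$h$ is its \emph{span}.
\end{definition}

\begin{proposition}\label{prop:arith}
The model is arithmetic if and only if one of the following holds.

\textup{(A1)} All the $X_i$ are constant.

\textup{(A2)} $I=2$, $X_2=\infty$ a.s., $X_1$ is not constant, and the logarithms of the numbers
\begin{equation}\label{eq:two}
\rho(\vc{k})=1+s_1(k_1)\frac{R-1}{1-r_2},\qquad\vc{k}\in\X,
\end{equation}
lie in $h\ZZ$ for some $h>0$.
\end{proposition}

In an arithmetic model, all sessions are full, and $\X$ is finite because the numbers~\eqref{eq:two} are distinct and bounded. The session matrices share a left Perron vector $\vc{v}$, which we normalise by $\|\vc{v}\|=1$. In case (A2) it is a multiple of~$\vc{e}_1$. Hence $\rho(\cdot)$ is multiplicative on~$\Gamma$. With $h$ the span, the positive integers
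\[
\ell(\vc{k}):=h^{-1}\log\rho(\vc{k}),\qquad\vc{k}\in\X,
\]
have greatest common divisor~$1$.

\paragraph{Fluid paths}
Take $\vc{y}\in\cone$ and a sequence of index vectors with infinitely many full terms. Let $\Pi$ run through the successive products of the visit matrices, starting with the identity. The \emph{fluid path} $\oQ_{\vc{y}}(\cdot)$ is the function whose graph linearly interpolates the origin and the points $(\|\vc{y}\Pi\|,\vl\times\vc{y}\Pi)$. During visits to queue~$i$, its slope is $\vl-\mu_i\vc{e}_i$. All fluid paths have a common Lipschitz constant, and $\D_x\oQ_{\vc{y}}=\oQ_{\vc{y}/x}$.

Now let $\omega=(\omega_n)_{n\in\ZZ}$ be i.i.d.\ copies of~$\vc{X}$, and let $\vartheta$ be the left shift. By Lemma~\ref{lem:matrix}(b), the limit
\[
\vc{v}(\omega):=\lim_{n\to\infty}\frac{\vc{y}M(\omega_{-n})\cdots M(\omega_{-1})}{\|\vc{y}M(\omega_{-n})\cdots M(\omega_{-1})\|}
\]
exists a.s.\ and does not depend on $\vc{y}\in\cone$. It satisfies $\vc{v}(\omega)M(\omega_0)=e^{f(\omega)}\vc{v}(\vartheta\omega)$, where $f\geq0$ is bounded and $\ex f>0$. Put $\tau_0:=1$ and $\tau_{n+1}=\tau_ne^{f(\vartheta^n\omega)}$, $n\in\ZZ$. Let $\oQ^\omega(\cdot)$ be the path, vanishing at~$0$, whose session~$n$ has indices~$\omega_n$ and starts at time~$\tau_n$ with ages $\tau_n\vc{v}(\vartheta^n\omega)$. Then
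\begin{equation}\label{eq:shift}
\D_{e^{f(\omega)}}\oQ^\omega=\oQ^{\vartheta\omega}.
\end{equation}
In case (A1), we write $\rho$ for the only value of $\rho(\vc{k})$. The path $\oQ^\omega$ is then a deterministic function $\oQ$ with $\D_\rho\oQ=\oQ$. It is the function in~\eqref{eq:RFZ}.

Define the law of a process $\vc{Z}$ and, for arithmetic models, that of a process $\vc{Z}^\circ$ by
\begin{equation}\label{eq:Z}
\ex F(\vc{Z})=\frac{1}{\ex f}\,\ex\int_0^{f(\omega)}F(\D_{e^u}\oQ^\omega)\,du,\qquad
\ex F(\vc{Z}^\circ)=\frac{1}{\ex\ell(\vc{X})}\,\ex\sum_{j=0}^{\ell(\omega_0)-1}F(\D_{e^{hj}}\oQ^\omega)
\end{equation}
for bounded measurable~$F$. These laws depend only on the rates $\lambda_i,\mu_i$ and on the law of~$\vc{X}$. They are the limits of fluid paths started close to zero.

\begin{proposition}\label{prop:renewal}
Let $F$ be a test function, and put $\phi(\vc{y}):=\ex F(\oQ_{\vc{y}})$, where the path is driven by i.i.d.\ copies of~$\vc{X}$.

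\textup{(a)} We have $\phi(\vc{y}')-\phi(\vc{y})\to0$ uniformly as $\|\vc{y}'-\vc{y}\|/\|\vc{y}\|\to0$.

\textup{(b)} The process $\vc{Z}$ is self-similar: $\D_x\vc{Z}$ has the law of $\vc{Z}$ for every $x>0$. If the model is not arithmetic, then $\phi(\vc{y})\to\ex F(\vc{Z})$ as $\vc{y}\to\vc{0}$.

\textup{(c)} If the model is arithmetic, then $\Psi(b):=\ex F(\D_{e^{-hb}}\vc{Z}^\circ)$ is continuous and has period~$1$. Moreover, $\int_0^1\Psi(b)\,db=\ex F(\vc{Z})$, and $\phi(t\vc{v})-\Psi(h^{-1}\log t)\to0$ as $t\downarrow0$.
\end{proposition}

\section{Fluid limit}\label{sec:fluid}

For arithmetic models, the results involve a deterministic clock. Introduce the \emph{truncated loads}
\[
r_i(x):=\frac{\ex(B_i\wedge x)}{\ex(A_i\wedge x)}\quad\text{for }x\geq x_0,\qquad r_i(x):=r_i(x_0)\quad\text{for }x<x_0.
\]
The vector $\vc{r}(x)$ tends to $\vc{r}$. We take $x_0\geq1$ so large that $\vc{r}(x)$ stays in a closed ball around~$\vc{r}$ on which the loads are positive and Assumption~\ref{ass:load} holds. Let $M_x(\vc{k})$ and $\rho_x(\vc{k})$ be the session matrix and its spectral radius computed with the loads~$\vc{r}(x)$. Define
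\begin{equation}\label{eq:clock}
h_x:=\frac{\ex\log\rho_x(\vc{X})}{\ex\ell(\vc{X})},\qquad N(x):=\int_1^x\frac{dy}{y\,h_y}.
\end{equation}
Then $h_x\to h$ as $x\to\infty$. For constant indices, $h=\log\rho$ and $h_x=\log\rho_x$, where $\rho_x$ solves~\eqref{eq:rho} with the truncated loads.

\begin{theorem}\label{th:const}
Suppose that the gating indices are constant. There is a finite random variable~$\theta$ such that, a.s., $N(t^\n)-n\to\theta$ and
\begin{equation}\label{eq:main}
\frac{\vc{Q}(x\cdot)}{x}-\xi_x\,\oQ(\cdot/\xi_x)\to\vc{0}\quad\text{as }x\to\infty,\qquad\text{where }\xi_x:=\rho^{\{\theta-N(x)\}},
\end{equation}
uniformly on compact sets. Moreover, the following hold.

\textup{(a)} For a deterministic sequence $x_n\to\infty$, the processes $\vc{Q}(x_n\cdot)/x_n$ converge a.s.\ if $N(x_n)$ converges modulo~$1$, and do not converge in probability otherwise. In particular, $x_n:=N^{-1}(n)$ satisfies $x_{n+1}/x_n\to\rho$ and gives the a.s.\ limit $\xi\oQ(\cdot/\xi)$ with $\xi:=\rho^{\{\theta\}}$.

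\textup{(b)} The processes $\vc{Q}(\rho^n\cdot)/\rho^n$ converge, a.s.\ or in probability, if and only if
\begin{equation}\label{eq:test}
\lim_{x\to\infty}\int_1^x\Big(\frac{1}{\log\rho_y}-\frac{1}{\log\rho}\Big)\frac{dy}{y}\quad\text{exists and is finite}.
\end{equation}

\textup{(c)} Let $\ex A_i\log^+A_i<\infty$ for all~$i$, as is the case for Poisson arrivals. Then \eqref{eq:test} holds if and only if $\ex B_i\log^+B_i<\infty$ for all~$i$. If it fails, then a.s.\ every path $\zeta\oQ(\cdot/\zeta)$, $\zeta\in[1,\rho)$, is a limit point of the sequence $\vc{Q}(\rho^n\cdot)/\rho^n$.
\end{theorem}

\begin{remark}
No logarithmic moment is necessary for~\eqref{eq:test} in general. Suppose that each $B_i$ is distributed as $r_iA_i$, and put $a_i(x):=\ex(A_i\wedge x)$. Then $|r_i(x)-r_i|\leq C|a_i(x/r_i)-a_i(x)|$ for $x\geq x_0$. Since $a_i$ is monotone and bounded, this is integrable against $dx/x$. So~\eqref{eq:RFZ} holds whatever the tails.
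\end{remark}

\begin{remark}
Assumption~\ref{ass:switch} is necessary for the convergence of $N(t^\n)-n$. Indeed, that convergence forces $\log t^\n=O(n)$. As $S_i^\n\leq t^{(n+1)}$, the Borel--Cantelli lemma then gives $\ex\log^+S_i<\infty$.
\end{remark}

We turn to random indices. Take $\vc{Z}$ and $\vc{Z}^\circ$ independent of the primitives. We say that $\D_x\vc{Q}$ converges \emph{stably} to a process~$\vc{Z}'$ if $\ex[YF(\D_x\vc{Q})]\to\ex[YF(\vc{Z}')]$ for all test functions~$F$ and all bounded functions~$Y$ of the primitives. This implies convergence in distribution. For arithmetic models, put
\[
\eta(\vc{k},x):=\frac{\log\rho_x(\vc{k})}{h_x}-\ell(\vc{k}),\qquad\sigma^2(x):=\ex\,\eta(\vc{X},x)^2,\qquad\Sigma:=\int_1^\infty\sigma^2(x)\frac{dx}{x}.
\]
Note that $\ex\,\eta(\vc{X},x)=0$, that $\eta(\vc{k},x)\to0$ as $x\to\infty$, and that $\eta\equiv0$ in case (A1).

\begin{theorem}\label{th:random}
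Suppose that at least one gating index is not constant.

\textup{(a)} If \textup{(A2)} fails \textup{(}in particular, if $I\geq3$\textup{)}, or if \textup{(A2)} holds and $\Sigma=\infty$, then $\vc{Q}(x\cdot)/x$ converges stably to~$\vc{Z}$ as $x\to\infty$.

\textup{(b)} If \textup{(A2)} holds and $\Sigma<\infty$, then $N(t^\n)$ converges a.s.\ modulo~$1$ to a random variable~$\theta$. If $x_n\to\infty$ and $N(x_n)\to b$ modulo~$1$, then $\vc{Q}(x_n\cdot)/x_n$ converges stably to $\xi\vc{Z}^\circ(\cdot/\xi)$, where $\xi:=e^{h\{\theta-b\}}$.

\textup{(c)} There is no deterministic sequence $x_n\to\infty$ along which $\vc{Q}(x_n\cdot)/x_n$ converges in probability.
\end{theorem}

Every real sequence has a subsequence that converges modulo~$1$. Hence the two theorems describe all limits in distribution of $\vc{Q}(x\cdot)/x$ along deterministic sequences.

\begin{remark}
Both alternatives under (A2) occur. Take Poisson arrivals, $r_1=r_2=r\in(1/2,1)$, $X_2=\infty$, and let $X_1$ take the two values $1$ and~$\infty$. The growth factors~\eqref{eq:two} are $r_1/(1-r_2)$ and $r_1r_2/((1-r_1)(1-r_2))$, and the second is the square of the first. For large~$x$, $\sigma(x)$ is of the order of
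\[
|\log\rho_x(\infty,\infty)-2\log\rho_x(1,\infty)|=\Big|\log\frac{r_2(x)(1-r_2(x))}{r_1(x)(1-r_1(x))}\Big|,
\]
and hence of $|r_1(x)-r_2(x)|$. If $B_2$ is exponential and $\ex(B_1-x)^+$ is of order $(\log x)^{-\gamma}$, $\gamma>0$, then $\Sigma=\infty$ exactly when $\gamma\leq1/2$.
\end{remark}

\begin{remark}
We do not determine the law of~$\theta$, which is degenerate when all the primitives are constants. For constant indices and under the assumptions of~\cite{RFZ}, the law of $\xi$ in~\eqref{eq:RFZ} is expressed there through Kesten--Stigum limits.
\end{remark}

\section{Proofs for Section~\ref{sec:matrices}}\label{sec:proofs3}

\subsection{Proof of Lemma~\ref{lem:matrix}}

(a) The norm increases by the duration of the session, and the $s_i(k_i)$ are bounded. This gives the first claim. In a full session, the visit to queue~$i$ lasts at least $r_iy_i$, so the session lasts at least $(R-1)\|\vc{y}\|$.

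Start a full session from~$\vc{e}_j$, and let $p_j$ be the age of queue~$I$ when its visit begins. Then $p_I=1$, and $r_j\leq p_j\leq C$ for $j<I$. At the end of the session, queue~$I$ has age $r_I^{k_I}p_j$, and every other age lies in $[r_Ip_j,C]$. So the first $I-1$ columns of~$M$ are positive, and the last is positive or zero. Within a non-zero column, the ratios of the entries are bounded uniformly in~$\vc{k}$. This gives the second inequality in~\eqref{eq:doeblin} for unit vectors, and by linearity for all vectors. The argument about the columns does not use $R>1$.

(b) Suppose that $\alpha\vc{y}\leq\vc{y}'\leq\beta\vc{y}$. Non-negative matrices preserve these inequalities. Let $M$ be full, and use~\eqref{eq:doeblin} to bound $(\vc{y}'-\alpha\vc{y})M$ and $(\beta\vc{y}-\vc{y}')M$ below by multiples of~$\vc{y}M$. The norms of the two vectors in brackets add up to $(\beta-\alpha)\|\vc{y}\|$. Hence
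\[
\alpha'\vc{y}M\leq\vc{y}'M\leq\beta'\vc{y}M\quad\text{with}\quad\alpha'\geq\alpha,\quad\beta'-\alpha'=(1-\kappa)(\beta-\alpha).
\]
After the first full factor, such inequalities hold with $\beta/\alpha=\kappa^{-2}$, again by~\eqref{eq:doeblin}. The claim follows.

(c) By (a), the rows of~$a$ are non-zero, and each is bounded by a multiple of any other. So every column is positive or zero. Apply Perron's theorem to the principal submatrix indexed by the positive columns; the remaining eigenvalues of~$a$ are zero. The vector $\vc{u}^T=a\vc{u}^T/\rho(a)$ is positive, and $\|\vc{v}a\|\geq R\|\vc{v}\|$ gives $\rho(a)\geq R$. \qed

\subsection{Proof of Proposition~\ref{prop:arith}}

Case (A1) is clearly arithmetic. If $I=2$ and $k_2=\infty$, the second column of $M(\vc{k})$ vanishes, and its upper left entry is $r_1^{k_1}+r_1s_1(k_1)r_2/(1-r_2)$. This equals the right-hand side of~\eqref{eq:two}. So case (A2) is arithmetic as well.

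Conversely, let the model be arithmetic with span~$h$, and let some $X_i$ take two different values $k\geq1$ and $k'\geq0$. Fix any possible values $k_j\geq1$ of the other indices. We shall show that
\begin{equation}\label{eq:goal}
I=2\quad\text{and}\quad k_j=\infty\ \text{ for }j\neq i.
\end{equation}
This suffices. Indeed, it shows that the other index takes values in $\{0,\infty\}$. If it took both values, then by symmetry so would~$X_i$, which our convention excludes. Hence it equals~$\infty$, and (A2) holds.

Let $a$ and $b$ be the session matrices in which queue~$i$ has index $k$ and~$k'$, respectively. Put $s:=s_i(k)$, $s':=s_i(k')$ and $s_j:=s_j(k_j)$.

\paragraph{Common eigenvalues}
For $a$, the polynomial~\eqref{eq:char} is
\[
\chi_s(z):=(z-1+s)P(z)-\big((1+r_is)(z-1)+s\big)G(z),
\]
and for $b$ it is $\chi_{s'}(z)$, where
\[
P(z):=z\prod_{j\neq i}(z-1+s_j),\qquad G(z):=\prod_{j\neq i}\big((1+r_js_j)z-r_j^{k_j}\big).
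\]
The roots of~$P$ are non-positive and those of~$G$ lie in $[0,1)$. Divide $P$, $G$, $\chi_s$ and $\chi_{s'}$ by the highest power of~$z$ that divides both $P$ and~$G$, and mark the quotients by a tilde. Then $\tilde P$ and $\tilde G$ are coprime. Put $q:=\deg\tilde G$.

Since $\tilde\chi_s$ is affine in~$s$, a common root $z\neq1$ of $\tilde\chi_s$ and $\tilde\chi_{s'}$ would satisfy both $\tilde P=\tilde G$ and $\tilde P=(1+r_i(z-1))\tilde G$. It would then be a common root of $\tilde P$ and~$\tilde G$, which is impossible. Also, $1$ is a simple root of $\tilde\chi_s$ by Lemma~\ref{lem:char}. Therefore
\begin{equation}\label{eq:ratio}
\frac{\det(z-a)}{\det(z-b)}=\frac{\tilde\chi_s(z)/(z-1)}{\tilde\chi_{s'}(z)/(z-1)}
\end{equation}
is a ratio of coprime monic polynomials of degree $q+1$. In particular, $\rho(a)$ is not an eigenvalue of~$b$.

\paragraph{Use of arithmeticity}
Let $\vc{u},\vc{v}$ be the Perron vectors of~$a$ from Lemma~\ref{lem:matrix}(c), and put $w_n:=\vc{v}b^n\vc{u}^T>0$. By continuity of the spectral radius,
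\[
w_n=\rho(\vc{u}^T\vc{v}\,b^n)=\lim_{m\to\infty}\rho(a^mb^n)/\rho(a)^m\in e^{h\ZZ}.
\]
We claim that $w_{n+1}/w_n\to\beta:=\rho(b)$. If $k'\geq1$, this follows from Lemma~\ref{lem:matrix}(c).

If $k'=0$, then row~$i$ of~$b$ is~$\vc{e}_i$. So $b$ is block triangular, and its diagonal blocks are~$1$ and the session matrix of the system without queue~$i$. Each column of the latter is positive or zero. Hence $\beta\geq1$ is the only eigenvalue of~$b$ of maximal modulus, and $w_n=p(n)\beta^n+o(\beta^n)$ for a polynomial~$p$. It remains to see that $w_n\geq c\beta^n$. For $\beta=1$, this follows from $\|\vc{v}b^n\|\geq\|\vc{v}\|$. For $\beta>1$, Perron's theorem gives $\|\vc{e}_jb^n\|\geq c\beta^n$ for all $j\neq i$. Moreover, $v_j>0$ for some $j\neq i$, since otherwise $I=2$, $i=1$ and $k_2=\infty$, which gives $\beta=1$. The claim is proved.

The ratios $w_{n+1}/w_n$ lie in $e^{h\ZZ}$, so they equal~$\beta$ for all large~$n$. Thus $\vc{v}(z-b)^{-1}\vc{u}^T=\sum_nw_nz^{-n-1}$ has only one non-zero pole, and that pole is simple. The matrix $b-a$ has rank one, say $b-a=\vc{p}^T\vc{q}$. Both $\vc{v}\vc{p}^T$ and $\vc{q}\vc{u}^T$ are non-zero, since $\rho(a)$ is not an eigenvalue of~$b$. The formulas for the inverse and determinant of a rank-one perturbation give
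\[
\vc{v}(z-b)^{-1}\vc{u}^T=\frac{1}{z-\rho(a)}+\frac{(\vc{v}\vc{p}^T)(\vc{q}\vc{u}^T)}{(z-\rho(a))^2}\,\frac{\det(z-a)}{\det(z-b)}.
\]
By~\eqref{eq:ratio}, the polynomial $\tilde\chi_{s'}(z)/(z-1)$ has at most one non-zero root, counted with multiplicity.

\paragraph{Conclusion}
Suppose that $q\geq1$. Then $\tilde\chi_{s'}(0)=0$. If $k'\geq1$, we may exchange $a$ and~$b$ to get $\tilde\chi_s(0)=0$ as well, contradicting coprimality. If $k'=0$, then $\tilde\chi_{s'}/(z-1)=\tilde P-\tilde G$ vanishes at~$1$, so it equals $z^q(z-1)$. At a root of~$\tilde G$, however, $\tilde P-\tilde G>0$ and $z^q(z-1)\leq0$. This is again a contradiction.

Hence $q=0$, that is, $z^{I-1}$ divides both $G$ and~$P$. The first fact gives $k_j=\infty$ for all $j\neq i$. Then all $s_j>1$, so $0$ is a simple root of~$P$, and $I=2$. This proves~\eqref{eq:goal}. \qed

\subsection{Proof of Proposition~\ref{prop:renewal}}

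(a) Drive $\oQ_{\vc{y}}$ and $\oQ_{\vc{y}'}$ by the same indices, and let $J$ be the number of sessions up to and including the first full one. Let $\|\vc{y}'-\vc{y}\|\leq\eps\|\vc{y}\|$, and put $\vc{w}:=(|y_i'-y_i|)_{i\leq I}$. For products $\Pi$ of visit matrices within the first $J$ sessions, $\|\vc{w}\Pi\|\leq C_0^J\eps\|\vc{y}\Pi\|$. For all later products, \eqref{eq:doeblin} gives $\vc{w}\Pi\leq\kappa^{-1}C_0^J\eps\,\vc{y}\Pi$. So corresponding vertices of the two graphs differ by at most $CC_0^J\eps\|\vc{y}\Pi\|$. By linear interpolation and the Lipschitz property,
\begin{equation}\label{eq:cont}
|\oQ_{\vc{y}'}(t)-\oQ_{\vc{y}}(t)|\leq CC_0^J\eps\,t,\qquad t\geq0.
\end{equation}
Since $J$ is a.s.\ finite and does not depend on $\vc{y},\vc{y}'$, part (a) follows.

(b) By~\eqref{eq:shift} and the ergodic theorem for~$\vartheta$, every bounded measurable~$F$ satisfies
\begin{equation}\label{eq:cesaro}
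\frac1L\int_0^LF(\D_{e^u}\oQ^\omega)\,du\to\ex F(\vc{Z})\quad\text{a.s.\ as }L\to\infty.
\end{equation}
The limit of the left-hand side is unchanged when $F$ is replaced by $F\circ\D_x$. This proves self-similarity.

Now let the model be non-arithmetic, and let $\Pi_n$ be the product of the first $n$ session matrices. If $\tau$ is a finite stopping time with $\|\vc{y}\Pi_\tau\|\leq\delta$, then restarting the path at session~$\tau$ changes it by at most~$C\delta$. Hence
\begin{equation}\label{eq:almost}
|\phi(\vc{y})-\ex\phi(\vc{y}\Pi_\tau)|\leq C\delta.
\end{equation}
By (a) and the Arzel\`a--Ascoli theorem, there are $\delta_m\downarrow0$ such that $\phi(\delta_m\cdot)$ converges locally uniformly on~$\cone$. The limit~$\psi$ is bounded and has the continuity property in~(a). By~\eqref{eq:almost}, $\psi(\vc{y})=\ex\psi(\vc{y}M(\vc{X}))$. We show that $\psi$ is constant.

The bounded martingale $\psi(\vc{y}\Pi_n)$ converges in~$L_1$. Let $a\in\Gamma$ have $L$ factors. Any $L$ given consecutive sessions produce these factors with a probability $p>0$, independently of the past. So
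\[
p\,\ex|\psi(\vc{y}\Pi_na)-\psi(\vc{y}\Pi_n)|\leq\ex|\psi(\vc{y}\Pi_{n+L})-\psi(\vc{y}\Pi_n)|\to0,
\]
and $\psi(\vc{y})=\lim_n\ex\psi(\vc{y}\Pi_na)$. Applying this to powers of~$a$, we get
\[
\psi(\rho(a)\vc{y})-\psi(\vc{y})=\lim_{n\to\infty}\ex\big[\psi(\rho(a)\vc{y}\Pi_na^m)-\psi(\vc{y}\Pi_na^{m+1})\big].
\]
By Lemma~\ref{lem:matrix}(c), the relative distance between the two arguments on the right tends to zero as $m\to\infty$, uniformly in $\vc{y}\Pi_n\in\cone$. Thus $\psi(\rho(a)\cdot)=\psi(\cdot)$ for all $a\in\Gamma$. The numbers $\log\rho(a)$ generate a dense subgroup of the reals, so $\psi(\vc{y})$ depends only on the direction of~$\vc{y}$. Lemma~\ref{lem:matrix}(b) now gives
\[
\psi(\vc{y})-\psi(\vc{y}')=\ex[\psi(\vc{y}\Pi_n)-\psi(\vc{y}'\Pi_n)]\to0,
\]
so $\psi$ is a constant~$\psi_0$.

For $\|\vc{y}\|\leq\delta_m$, apply~\eqref{eq:almost} at the first~$n$ with $\|\vc{y}\Pi_n\|\geq\delta_m$. At that time the norm is at most $C_0\delta_m$. It follows that $\phi(\vc{y})\to\psi_0$ as $\vc{y}\to\vc{0}$. Since $\vc{v}(\omega)$ is independent of $(\omega_n)_{n\geq0}$,
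\[
\ex F(\D_{e^u}\oQ^\omega)=\ex\phi(e^{-u}\vc{v}(\omega))+O(e^{-u})\to\psi_0\quad\text{as }u\to\infty.
\]
Taking expectations in~\eqref{eq:cesaro} yields $\psi_0=\ex F(\vc{Z})$.

(c) On the scale $h^{-1}\log t$, the session starts of $\oQ_{e^{-hm}\vc{v}}$ form an aperiodic renewal process on~$\ZZ$. It starts at~$-m$, and its steps are copies of~$\ell(\vc{X})$. Fix $\vc{k}_{-L},\dots,\vc{k}_L\in\X$ and $0\leq j<\ell(\vc{k}_0)$. Consider the event that the session containing time~$1$ starts at $e^{-hj}$, and that this session and its $L$ neighbours on each side have these indices. By the discrete renewal theorem, its probability tends to $\prod_l\pr\{\vc{X}=\vc{k}_l\}/\ex\ell(\vc{X})$ as $m\to\infty$. Hence $\oQ_{e^{-hm}\vc{v}}$ converges in distribution to~$\vc{Z}^\circ$, and $\phi(e^{h(b-m)}\vc{v})\to\Psi(b)$ for every~$b$. This shows that $\Psi$ has period~$1$. By~(a), $\Psi$ is continuous and the convergence is uniform in $b\in[0,1]$. Finally, $f(\omega)=h\ell(\omega_0)$, so \eqref{eq:Z} gives $\int_{-1}^0\Psi(b)\,db=\ex F(\vc{Z})$. \qed

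\section{Proofs for Section~\ref{sec:fluid}}\label{sec:proofs4}

After introducing some notation, we compare the system with fluid paths over a bounded number of sessions. For arithmetic models, we then control the error accumulated over all sessions. The theorems follow in Sections~\ref{sec:pf1} and~\ref{sec:pf2}.

\subsection{Additional notation}

\paragraph{Input and ages}
Let $E_i(t)$ be the number of arrivals at queue~$i$ in $[0,t]$, and let $H_i(t):=\sum_{k\leq E_i(t)}B_i^{(k)}$ be the work they bring. Let $\vc{y}^\n$ be the age vector at the start of session~$n$, and $\vc{X}^\n$ the index vector of that session. Denote by $\oQ^{[n]}$ the fluid path started from $\vc{y}^\n$ and driven by $\vc{X}^\n,\vc{X}^{(n+1)},\dots$. If $\vc{y}^\n=\vc{0}$, which happens only finitely often by Lemma~\ref{lem:approx} below, we define this path and $\phi(\vc{0})$ arbitrarily.

Let $\F_n$ be generated by all interarrival, service and switchover times and by $\vc{X}^{(l)}$, $l<n$. Then $t^\n$ and $\vc{y}^\n$ are $\F_n$-measurable, and $\nu(x):=\min\{n:t^\n\geq x\}$ is a stopping time.

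\paragraph{Steps}
In an arithmetic model, a \emph{step} is either one phase, possibly of length zero, of a visit with finite index, or a whole visit with index~$\infty$. The number of steps per session is bounded. Number the steps at queue~$i$ by $m=1,2,\dots$, and let $g_{i,m}$ be the last gating instant of step~$m$, with $g_{i,0}:=0$. This instant is the start of the step for a phase, and its end for an exhaustive visit. The step lasts $H_i(g_{i,m})-H_i(g_{i,m-1})$. If it belongs to session~$n$, put $T_{i,m}:=t^\n\vee1$ and
\[
\Delta_{i,m}:=H_i(g_{i,m})-H_i(g_{i,m-1})-r_i(T_{i,m})(g_{i,m}-g_{i,m-1}).
\]

\subsection{Preliminary results}

The first two lemmas hold for all models. They use the interarrival and service times only through the strong law of large numbers (SLLN).

\begin{lemma}\label{lem:approx}
The following hold a.s.\ as $n\to\infty$.

\textup{(a)} We have $\liminf n^{-1}\log t^\n>0$. The server waits in only finitely many sessions, and the total time it spends switching or waiting before~$t^\n$ is at most $e^{o(n)}$.

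\textup{(b)} We have $\|\vc{y}^\n\|/t^\n\to1$ and $\vc{y}^{(n+1)}=\vc{y}^\n M(\vc{X}^\n)+o(t^\n)$.

\textup{(c)} For each~$L$, $\sup\{|\vc{Q}(t)-\oQ^{[n]}(t)|:t^\n\leq t\leq t^{(n+L)}\}=o(t^\n)$.
\end{lemma}

\begin{proof}
By the SLLN, $\eps(x):=\max_i\sup_{t\leq x}|H_i(t)-r_it|=o(x)$. In particular, exhaustive visits are finite.

(a) If some $S_i$ is not a.s.\ zero, then clearly $t^\n\to\infty$. Otherwise every full session serves a customer, and again $t^\n\to\infty$. For large~$t$ we have $\sum_iH_i(t)\geq\frac{1+R}{2}t>t$, so the system is not empty. A full session completes all the work that arrived before it began, so it satisfies $t^{(n+1)}\geq\sum_iH_i(t^\n)$. Full sessions have positive frequency, and this gives exponential growth. Finally, $\log^+S_i^\n=o(n)$ by Assumption~\ref{ass:switch} and the Borel--Cantelli lemma.

(b) Consider a visit to queue~$i$ with index $k\geq1$ that starts at a large time~$\gamma_0$ with ages~$\vc{y}$. Its phase~$l$ ends at
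\[
\gamma_l=\gamma_0+H_i(\gamma_{l-1})-H_i(\gamma_0-y_i).
\]
Since either $r_i<1$ or $k$ is bounded, $\gamma_l\leq C\gamma_0$ for all $l\leq k$. By induction on~$l$,
\[
|\gamma_l-\gamma_0-r_is_i(l)y_i|\leq2s_i(l)\,\eps(C\gamma_0).
\]
So the visit lasts $r_is_i(k)y_i+o(\gamma_0)$ and ends with ages $\vc{y}V_i(k)+o(\gamma_0)$, uniformly in~$k$. By~(a), switchover times are negligible, and the second claim of~(b) follows.

Let $t$ be the start or the end of a visit, and let $\vc{y}$ be the ages at that moment. The work completed by then is $\sum_jH_j(t-y_j)$. Therefore $t=\sum_jr_j(t-y_j)+o(t)$, which means $\|\vc{y}\|=t+o(t)$.

(c) At the same moments, $Q_j(t)=E_j(t)-E_j(t-y_j)=\lambda_jy_j+o(t)$. So over $L$ sessions the points $(t,\vc{Q}(t))$ are within $o(t^\n)$ of the corresponding vertices of~$\oQ^{[n]}$. During a visit to queue~$i$, the process $\vc{Q}$ moves with slope $\vl-\mu_i\vc{e}_i$ up to a uniform error $o(t^\n)$. This follows from the SLLN for the arrival processes and for the renewal process of service times at queue~$i$. Since fluid paths are Lipschitz, (c) follows.
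\end{proof}

\begin{lemma}\label{lem:transfer}
Let $F$ and $\phi$ be as in Proposition~\ref{prop:renewal}, and let $Y$ be bounded and $\F_m$-measurable for some~$m$. There is a constant~$C$ such that, for all $\delta\in(0,1)$,
\[
\limsup_{x\to\infty}\big|\ex[YF(\D_x\vc{Q})]-\ex[Y\phi(\vc{y}^{(\nu(\delta x))}/x)]\big|\leq C\delta.
\]
\end{lemma}

\begin{proof}
Write $\nu=\nu(\delta x)$. By Lemma~\ref{lem:approx}(b), a.s.\ $t^{(\nu)}\leq2C_0\delta x$ for large~$x$. Then both $\vc{Q}$ and $\oQ^{[\nu]}$ are bounded by $C\delta x$ on $[0,t^{(\nu)}]$. On $[t^{(\nu)},t^{(\nu+L)}]$ they differ by $o(x)$, by Lemma~\ref{lem:approx}(c).

The vectors $\vc{X}^{(\nu)},\vc{X}^{(\nu+1)},\dots$ are i.i.d.\ copies of~$\vc{X}$, independent of~$\F_\nu$, and every late full session multiplies time by at least $(1+R)/2$. So, for each~$T$, $\liminf_x\pr\{t^{(\nu+L)}\geq Tx\}\to1$ as $L\to\infty$. Hence
\[
\limsup_{x\to\infty}\ex\,d(\D_x\vc{Q},\D_x\oQ^{[\nu]})\leq C\delta.
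\]
It remains to note that $\ex[F(\D_x\oQ^{[\nu]})\mid\F_\nu]=\phi(\vc{y}^{(\nu)}/x)$ when $\vc{y}^{(\nu)}\neq\vc{0}$, that $Y\ind\{\nu\geq m\}$ is $\F_\nu$-measurable, and that $\nu\to\infty$ a.s.
\end{proof}

For the rest of this subsection, the model is arithmetic, and constants in pathwise bounds may be random. Lemmas~\ref{lem:approx}(b) and~\ref{lem:matrix}(b), applied over a long block of sessions, give
\begin{equation}\label{eq:direction}
\vc{y}^\n/t^\n\to\vc{v}\quad\text{and}\quad t^{(n+1)}/t^\n-\rho(\vc{X}^\n)\to0\quad\text{a.s.}
\end{equation}
So the ratios $t^{(n+1)}/t^\n$ eventually lie in a compact subset of $(1,\infty)$. This has two consequences. First, a.s.,
\begin{equation}\label{eq:geom}
\sup_{a>0}\sum_m\frac{a}{T_{i,m}}\ind\{T_{i,m}\geq a\}<\infty.
\end{equation}
Second, the intervals $[t^\n/C,Ct^\n]$ have bounded overlap for each~$C$. Hence, a.s., every function $\varphi$ of bounded variation satisfies
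\begin{equation}\label{eq:BV}
\sum_n\sup\big\{|\varphi(x)-\varphi(t^\n)|:t^\n/C\leq x\leq Ct^\n\big\}<\infty.
\end{equation}
Each $r_i(\cdot)$ is a ratio of monotone functions bounded away from zero and infinity. So~\eqref{eq:BV} applies to all smooth functions of~$\vc{r}(\cdot)$.

The next lemma takes the place of the Kesten--Stigum theorem.

\begin{lemma}\label{lem:fluct}
Fix a queue~$i$. For each~$m$, let $\beta_m$ be a measurable function of $(t^\n,\vc{y}^\n,\vc{X}^\n)$ and of the position of step~$m$ in its session~$n$. Suppose that $\sup_m|\beta_m|T_{i,m}<\infty$ a.s. Then, a.s., the series $\sum_m\beta_m\Delta_{i,m}$ and $\sum_m(\beta_m\Delta_{i,m})^2$ converge.
\end{lemma}

\begin{proof}
We drop the subscript~$i$. Let $\alpha_k:=A^{(1)}+\dots+A^{(k)}$. Put $K_m:=E(g_m)$, the number of customers served in the first $m$ steps, and put $O_m:=\alpha_{K_m+1}-g_m$. Then $0<O_m\leq A^{(K_m+1)}$.

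Let $\G_k$ be generated by $A^{(1)},\dots,A^{(k+1)}$, $B^{(1)},\dots,B^{(k)}$, the interarrival and service times of the other queues, and all gating indices and switchover times. Let $u_m$ be the start of step~$m$. Put $\iota_m:=1$ if the step is exhaustive, and $\iota_m:=0$ otherwise. Then
\begin{equation}\label{eq:passage}
K_m=\min\{k\geq K_{m-1}:L_k>0\},\qquad L_k:=\alpha_{k+1}-u_m-\iota_m\sum_{K_{m-1}<j\leq k}B^{(j)}.
\end{equation}
Between steps $m-1$ and~$m$, queue~$i$ affects the server only through the arrival time $\alpha_{K_{m-1}+1}$. By induction and~\eqref{eq:passage}, each $K_m$ is a $(\G_k)$-stopping time, and the movements of the server up to the start of step~$m$ are $\G_{K_{m-1}}$-measurable. Ages are determined by these movements. So $u_m$, $T_m$ and $\beta_m$ are $\G_{K_{m-1}}$-measurable.

With $\bar k:=k\vee x_0$, define
\[
U_k:=B^{(k)}\wedge\bar k-r(k)\,(A^{(k+1)}\wedge\bar k),\qquad Z_m:=\sum_{K_{m-1}<k\leq K_m}U_k.
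\]
Since $A^{(k)}+B^{(k)}=o(k)$ a.s., the truncation is inactive for large~$k$. The sum of the $A^{(k+1)}$ over $K_{m-1}<k\leq K_m$ is $g_m-g_{m-1}+O_m-O_{m-1}$. Hence, for large~$m$,
\begin{equation}\label{eq:decomp}
\Delta_m=Z_m+r(T_m)(O_m-O_{m-1})+\sum_{K_{m-1}<k\leq K_m}\big(r(k)-r(T_m)\big)A^{(k+1)}.
\end{equation}
We treat the three terms in turn. If step~$m$ lies in session~$n\geq1$, then $t^{(n-1)}\leq g_{m-1}\leq g_m\leq t^{(n+1)}$. So for large~$m$,
\begin{equation}\label{eq:range}
T_m/C\leq K_{m-1}\leq K_m\leq CT_m\quad\text{and}\quad\alpha_{K_m+1}\leq CT_m.
\end{equation}

\emph{The martingale term.} The variable $U_k$ is $\G_k$-measurable and independent of $\G_{k-1}$, and it has mean zero by the definition of $r(k)$. Since $A$ and $B$ have finite means, $\sum_k\ex U_k^2/k^2<\infty$. Put $\hat\beta_k:=\beta_m$ for $K_{m-1}<k\leq K_m$. This sequence is predictable, and $\sup_kk|\hat\beta_k|<\infty$ by~\eqref{eq:range}. So the local martingale $\sum_k\hat\beta_kU_k$ has a.s.\ finite predictable quadratic variation. Stop it just before this variation exceeds a given level. The stopped martingale is bounded in~$L_2$, so it converges, and its increments between the stopping times~$K_m$ are square summable. Letting the level grow, we see that $\sum_m\beta_mZ_m$ and $\sum_m(\beta_mZ_m)^2$ converge a.s.

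\emph{The overshoot term.} Given $\G_{K_{m-1}}$, the sequence $(L_k)_{k\geq K_{m-1}}$ in~\eqref{eq:passage} is a random walk with increments distributed as $A-\iota_mB$. Its drift is positive, since $\iota_m=1$ is possible only if $r_i<1$. By transience, its expected number of visits to any interval of length~$a$ is at most $C(1+a)$, with a non-random~$C$. If $K_m=k>K_{m-1}$, then $L_{k-1}\in(-A^{(k+1)},0]$. As $A^{(k+1)}$ is independent of~$\G_{k-1}$, summation over~$k$ shows that
\[
J_m:=\frac{A^{(K_m+1)}}{T_m}\ind\{A^{(K_m+1)}\leq T_m,\ K_m>K_{m-1}\}
\]
satisfies
\[
\ex[J_m\mid\G_{K_{m-1}}]\leq C\int(1+a)\frac{a}{T_m}\ind\{a\leq T_m\}\,\pr\{A\in da\}.
\]
By~\eqref{eq:geom} and $\ex A<\infty$, these conditional means have an a.s.\ finite sum. The conditional Borel--Cantelli lemma gives $\sum_mJ_m<\infty$ a.s. By~\eqref{eq:range}, $A^{(K_m+1)}\leq T_m$ for all large~$m$. A step with $K_m=K_{m-1}$ repeats the value $A^{(K_m+1)}$ of the previous step, and $\sum_{m'\geq m}1/T_{m'}\leq C/T_m$ by~\eqref{eq:geom}. Therefore
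\[
\sum_mO_m/T_m\leq\sum_mA^{(K_m+1)}/T_m<\infty.
\]
So the second term of~\eqref{eq:decomp}, multiplied by~$\beta_m$, is absolutely summable.

\emph{The last term.} By~\eqref{eq:range}, its modulus is at most $CT_m$ times the oscillation of $r(\cdot)$ on $[T_m/C,CT_m]$. Multiplied by~$\beta_m$, it is absolutely summable by~\eqref{eq:BV}.
\end{proof}

\begin{lemma}\label{lem:clock}
In an arithmetic model, the sequence
\[
N(t^\n)-\sum_{l<n}\ell(\vc{X}^{(l)})-\sum_{l<n}\eta(\vc{X}^{(l)},t^{(l)})
\]
converges a.s.\ to a finite limit.
\end{lemma}

\begin{proof}
Let $n$ be large, and write $x=t^\n$. Consider a step at queue~$i$ in session~$n$ that starts with ages~$\vc{y}$, and write $\Delta=\Delta_{i,m}$. If it is a phase, then $g_{i,m}-g_{i,m-1}=y_i$, and it lasts $r_i(x)y_i+\Delta$. If it is exhaustive and lasts~$\tau$, then $g_{i,m}-g_{i,m-1}=y_i+\tau$, so $\tau=(r_i(x)y_i+\Delta)/(1-r_i(x))$. The new age vector is, respectively,
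\[
\vc{y}V_i(1)+\Delta\vc{1}\qquad\text{or}\qquad\vc{y}V_i(\infty)+\frac{\Delta}{1-r_i(x)}(\vc{1}-\vc{e}_i),
\]
where the matrices are computed with the loads~$\vc{r}(x)$. A switchover adds its length to all ages, and $V_i(1)^k=V_i(k)$. Composing these maps gives
\begin{equation}\label{eq:linear}
\vc{y}^{(n+1)}=\vc{y}^\n M_x(\vc{X}^\n)+\sum\Delta_{i,m}\vc{c}_{i,m}+O\Big(\sum_iS_i^\n\Big).
\end{equation}
The middle sum is over the steps of session~$n$. The vectors $\vc{c}_{i,m}$ are bounded and depend only on $x$, $\vc{X}^\n$ and the position of the step in the session.

In case (A1), let $\vc{u}_x$ be the right Perron vector of~$M_x$ with $|\vc{u}_x|=1$. It is a smooth function of~$\vc{r}(x)$, since the eigenvalue is simple. In case (A2), put $\vc{u}_x:=\vc{e}_1$. Define $W_n:=\vc{y}^\n\vc{u}_{t^\n}^T$. By~\eqref{eq:direction}, $W_n/t^\n$ has a positive limit. In case (A1),
\[
\vc{y}^\n M_x(\vc{X}^\n)\vc{u}_x^T=\rho_x(\vc{X}^\n)W_n.
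\]
In case (A2), the same holds up to an error of order $y_2^\n=S_2^{(n-1)}$.

Multiply~\eqref{eq:linear} by~$\vc{u}_x^T$. After division by~$W_n$, the switchover terms are summable by Lemma~\ref{lem:approx}(a). The error made in replacing $\vc{u}_x$ by $\vc{u}_{t^{(n+1)}}$ on the left is then summable too, by~\eqref{eq:BV}. We obtain
\[
W_{n+1}=\rho_x(\vc{X}^\n)W_n(1+\eps_n),\qquad\eps_n=\sum\frac{\vc{c}_{i,m}\vc{u}_x^T}{\rho_x(\vc{X}^\n)W_n}\Delta_{i,m}+\eps_n',
\]
with $\sum_n|\eps_n'|<\infty$. The coefficients of the $\Delta_{i,m}$, set to zero when $W_n=0$, satisfy the hypotheses of Lemma~\ref{lem:fluct}. Hence $\sum\eps_n$ and $\sum\eps_n^2$ converge, and so does $\sum\log(1+\eps_n)$ over large~$n$.

By~\eqref{eq:clock} and~\eqref{eq:BV}, the increment $N(W_{n+1})-N(W_n)$ differs by an absolutely summable term from
\[
\frac{\log(W_{n+1}/W_n)}{h_{t^\n}}=\ell(\vc{X}^\n)+\eta(\vc{X}^\n,t^\n)+\frac{\log(1+\eps_n)}{h_{t^\n}}.
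\]
The sequence $1/h_{t^\n}$ has bounded variation, so the last terms form a convergent series by Abel's test. Finally, $N(t^\n)-N(W_n)$ converges, because $W_n/t^\n$ does and $h_x\to h$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:const}}\label{sec:pf1}

Here $\ell\equiv1$ and $\eta\equiv0$, so Lemma~\ref{lem:clock} gives $N(t^\n)-n\to\theta$ a.s.

\paragraph{Proof of~\eqref{eq:main}}
Fix~$L$. By~\eqref{eq:direction}, $\vc{y}^{(n-L)}/t^\n\to\rho^{-L}\vc{v}$. Apply Lemma~\ref{lem:approx}(c) to the $2L$ sessions starting with session $n-L$, and use~\eqref{eq:cont}. This shows that $\D_{t^\n}\vc{Q}\to\oQ$ uniformly on compact subsets of $(\rho^{-L},\rho^L)$. On $[0,2\rho^{-L}]$, both paths are eventually bounded by $C\rho^{-L}$. As $L$ is arbitrary, $\D_{t^\n}\vc{Q}\to\oQ$ a.s.

For $n=\nu(x)$, the ratio $t^\n/x$ is bounded and at least~$1$, so
\[
\log_\rho(t^\n/x)=N(t^\n)-N(x)+o(1)=n+\theta-N(x)+o(1).
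\]
Now~\eqref{eq:main} follows from $\D_x\vc{Q}=\D_{x/t^\n}\D_{t^\n}\vc{Q}$ and $\D_\rho\oQ=\oQ$.

\paragraph{Proof of (a)}
If $N(x_n)\to b$ modulo~$1$, then \eqref{eq:main} gives the a.s.\ limit $\zeta\oQ(\cdot/\zeta)$ with $\zeta=\rho^{\{\theta-b\}}$. All visits of this path have positive length, because $v_1>0$. So its session starts $\zeta\rho^k$, $k\in\ZZ$, are exactly the instants at which the slope of its first coordinate drops. Two different limit points of $N(x_n)$ modulo~$1$ therefore give two subsequences with a.s.\ different limits. This excludes convergence in probability. For $x_n=N^{-1}(n)$, the relation $x_{n+1}/x_n\to\rho$ follows from $h_x\to\log\rho$.

\paragraph{Proof of (b)}
The integral in~\eqref{eq:test} equals $N(x)-\log_\rho x$, and its oscillation over $[\rho^n,\rho^{n+1}]$ tends to zero. A real sequence whose increments tend to zero converges modulo~$1$ if and only if it converges. Apply this to $N(\rho^n)-n$ and use~(a).

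\paragraph{Proof of (c)}
For an integrable $Y\geq0$, the integral $\int_1^\infty\ex(Y-x)^+\,dx/x$ is finite if and only if $\ex Y\log^+Y<\infty$. We have
\[
r_i(x)=r_i-\lambda_i\ex(B_i-x)^++O\big(\ex(A_i-x)^+\big).
\]
The $O$-terms make an absolutely convergent contribution to~\eqref{eq:test}, so we may drop them. By Lemma~\ref{lem:char}, the bracket in~\eqref{eq:test} then lies between two positive multiples of $\sum_i\ex(B_i-y)^+$ for large~$y$. This proves the equivalence. If the condition fails, then $N(\rho^n)-n\to\infty$ with increments tending to zero. So every point of the circle is a limit point of $N(\rho^n)$ modulo~$1$, and \eqref{eq:main} gives the last claim. \qed

\subsection{Proof of Theorem~\ref{th:random}}\label{sec:pf2}

Let $F$ be a test function. By approximation in~$L_1$, it suffices to prove stable convergence for $\F_m$-measurable~$Y$ with $|Y|\leq1$, where $m$ is arbitrary.

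\paragraph{The non-arithmetic case}
If (A2) fails, the model is not arithmetic, by Proposition~\ref{prop:arith}. By Lemma~\ref{lem:approx}(b), a.s.\ $0<\|\vc{y}^{(\nu(\delta x))}\|/x\leq2C_0\delta$ for large~$x$. Combine Lemma~\ref{lem:transfer} with Proposition~\ref{prop:renewal}(b), and let $x\to\infty$ and then $\delta\to0$. This gives $\ex[YF(\D_x\vc{Q})]\to\ex Y\,\ex F(\vc{Z})$.

\paragraph{Reduction in case (A2)}
For fixed~$\delta$ and $\nu=\nu(\delta x)$, we have $h^{-1}\log(t^{(\nu)}/x)=N(t^{(\nu)})-N(x)+o(1)$ a.s. So Lemma~\ref{lem:transfer}, \eqref{eq:direction} and Proposition~\ref{prop:renewal}(a),(c) yield
\begin{equation}\label{eq:reduce}
\lim_{\delta\to0}\limsup_{x\to\infty}\Big|\ex[YF(\D_x\vc{Q})]-\ex\big[Y\Psi\big(N(t^{(\nu(\delta x))})-N(x)\big)\big]\Big|=0.
\end{equation}
Put $\eta_l:=\eta(\vc{X}^{(l)},t^{(l)})$ and $\sigma_l^2:=\sigma^2(t^{(l)})$. The sums $\sum_{l<n}\eta_l$ form an $(\F_n)$-martingale with predictable quadratic variation $\sum_{l<n}\sigma_l^2$. By Lemma~\ref{lem:clock}, $N(t^\n)-\sum_{l<n}\eta_l$ converges a.s.\ modulo~$1$. By~\eqref{eq:BV}, summing over large~$l$,
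\begin{equation}\label{eq:riemann}
\sum_l\Big|\sigma_l^2\log\frac{t^{(l+1)}}{t^{(l)}}-\int_{t^{(l)}}^{t^{(l+1)}}\sigma^2(y)\frac{dy}{y}\Big|<\infty\quad\text{a.s.}
\end{equation}

\paragraph{The case $\Sigma<\infty$}
By~\eqref{eq:riemann} and~\eqref{eq:direction}, $\sum_l\sigma_l^2<\infty$ a.s. Hence the martingale converges, and $N(t^\n)$ converges modulo~$1$ to some~$\theta$. If $N(x_n)\to b$ modulo~$1$, then \eqref{eq:reduce} gives $\ex[YF(\D_{x_n}\vc{Q})]\to\ex[Y\Psi(\theta-b)]$. This is~(b).

\paragraph{The case $\Sigma=\infty$}
We show that, for every integer $j\neq0$,
\begin{equation}\label{eq:fourier}
\ex\big[Y\exp\big(2\pi\mathrm{i}jN(t^{(\nu(x))})\big)\big]\to0\quad\text{as }x\to\infty.
\end{equation}
Given this, approximate $\Psi$ uniformly by trigonometric polynomials. Then \eqref{eq:reduce} shows that $\ex[YF(\D_x\vc{Q})]$ tends to $\ex Y\int_0^1\Psi=\ex Y\,\ex F(\vc{Z})$, which completes the proof of~(a).

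Fix $L>0$. For large~$x$, choose $x'<x$ with $\int_{x'}^x\sigma^2(y)\,dy/y=L$. Then $x'\to\infty$ with~$x$. Put $\Lambda:=\{l:\nu(x')\leq l<\nu(x)\}$ and $V:=\sum_{l\in\Lambda}\sigma_l^2$. By~\eqref{eq:riemann}, \eqref{eq:direction} and $\sigma(y)\to0$, a.s.\ $V$ stays bounded and
\[
\sum_{l\in\Lambda}\sigma_l^2\log\rho(\vc{X}^{(l)})\to L.
\]
Recall that $\ex f=\ex\log\rho(\vc{X})$. The martingale sum $\sum_{l\in\Lambda}\sigma_l^2(\log\rho(\vc{X}^{(l)})-\ex f)$ has predictable quadratic variation $o(1)V$, so it tends to zero in probability. Hence $V\to L':=L/\ex f$ in probability.

Since $\eta(\vc{X},y)$ is centred and tends to zero uniformly,
\[
\varphi(y):=\ex\,e^{2\pi\mathrm{i}j\eta(\vc{X},y)}=\exp\big(-2\pi^2j^2\sigma^2(y)(1+o(1))\big)\quad\text{as }y\to\infty.
\]
Let $\Lambda'$ be the longest initial part of~$\Lambda$ over which the $\sigma_l^2$ sum to at most $L'+1$. The event $\{l\in\Lambda'\}$ belongs to~$\F_l$, and $\pr\{\Lambda'=\Lambda\}\to1$. The product
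\[
P_x:=\prod_{l\in\Lambda'}e^{2\pi\mathrm{i}j\eta_l}/\varphi(t^{(l)})
\]
is the final value of a martingale that is bounded uniformly in large~$x$. So $\ex[P_x\mid\F_{\nu(x')}]=1$. By Lemma~\ref{lem:clock} and the convergence of~$V$,
\[
e^{2\pi\mathrm{i}jN(t^{(\nu(x))})}-e^{2\pi\mathrm{i}jN(t^{(\nu(x'))})}\,e^{-2\pi^2j^2L'}P_x\to0\quad\text{in probability}.
\]
Multiply by $Y\ind\{\nu(x')\geq m\}$ and condition on $\F_{\nu(x')}$. The upper limit of the modulus of the expectation in~\eqref{eq:fourier} is then at most $e^{-2\pi^2j^2L'}$. Letting $L\to\infty$ proves~\eqref{eq:fourier}.

\paragraph{Proof of (c)}
Suppose that $\D_{x_n}\vc{Q}$ converges in probability to a process~$\vc{Z}''$, which is then a function of the primitives. By (a) and~(b), a subsequence converges stably to a process~$\vc{Z}'$, equal to $\vc{Z}$ or to $\xi\vc{Z}^\circ(\cdot/\xi)$. So, for every test function~$F$, the conditional mean of $F(\vc{Z}')$ given the primitives is $F(\vc{Z}'')$. The same holds for~$F^2$, and hence $\vc{Z}'=\vc{Z}''$ a.s. Thus $\vc{Z}$, respectively~$\vc{Z}^\circ$, is a function of the primitives and also independent of them. It must be deterministic.

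A deterministic self-similar path is linear, whereas $\vc{Z}$ takes each of the slopes $\vl-\mu_i\vc{e}_i$. For~$\vc{Z}^\circ$, the session starts can be read off the path as in Section~\ref{sec:pf1}. The ratio of the end to the start of the session containing time~$1$ takes each of the values~\eqref{eq:two} with positive probability, and there are at least two of them. In both cases we have a contradiction. \qed

\section*{Appendix}

{\it Proof of Lemma~\ref{lem:char}.}
Let $K$ be the matrix with rows $s_i(r_i\vc{1}-\vc{e}_i)$, and let $U$ be its strictly upper triangular part. Start a session from~$\vc{y}$, and let $p_i$ be the age of queue~$i$ when its visit begins. Then $\vc{p}=\vc{y}+\vc{p}U$ and $\vc{y}M=\vc{y}+\vc{p}K$. So $M=\mathrm{Id}+(\mathrm{Id}-U)^{-1}K$, and
\[
\det(z-M)=\det\big((z-1)(\mathrm{Id}-U)-K\big).
\]
Row~$i$ of the last matrix has the entries $-r_is_i$ to the left of the diagonal, $z-1+s_i-r_is_i$ on it, and $-zr_is_i$ to the right of it. For every~$i$, add $tr_is_i$ to all entries of row~$i$. This is a perturbation of rank at most one, so the resulting determinant $D(t)$ is affine in~$t$. At $t=1$ and $t=z$ the matrix is triangular, and
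\[
D(1)=\prod_i(z-1+s_i),\qquad D(z)=\prod_i\big((1+r_is_i)(z-1)+s_i\big).
\]
The identity $(z-1)D(0)=zD(1)-D(z)$ is~\eqref{eq:char}.

Now let $\vc{k}$ be full, so that all $s_i\geq1$. For $z=e^u$, $u\geq0$, the logarithm of the right-hand side of~\eqref{eq:rho} is
\[
g(u):=\sum_i\Big[\log\big((1+r_is_i)e^u-r_i^{k_i}\big)-\log\big(e^u+s_i-1\big)\Big].
\]
This function is bounded and concave, with $g(0)=0$ and $g'(0)=R>1$. So $1$ is a simple root of~\eqref{eq:char}. The equation $g(u)=u$ has exactly one positive solution, and $g'<1$ there. Since $\rho(\vc{k})>1$ is an eigenvalue, this solution is $\log\rho(\vc{k})$. For $z>1$, the $i$th factor in~\eqref{eq:rho} has positive partial derivatives in $r_i$ and~$s_i$, and $s_i$ is a smooth non-decreasing function of~$r_i$. The implicit function theorem gives the last claim. \qed

\begin{thebibliography}{99}

\bibitem{AH} S.~Asmussen and H.~Hering. {\it Branching Processes}. Birkh\"auser, 1983.

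\bibitem{Coffman} E.~G.~Coffman, A.~A.~Puhalskii and M.~I.~Reiman. Polling systems with zero switchover times: a heavy-traffic averaging principle. {\it Ann. Appl. Probab.} 5 (1995), 681--719.

\bibitem{GQX} I.~Grama, J.-F.~Quint and H.~Xiao. Strong non-arithmeticity for Zariski dense subsemigroups. arXiv:2607.19841, 2026.

\bibitem{GU} Y.~Guivarc'h and R.~Urban. Semigroup actions on tori and stationary measures on projective spaces. {\it Studia Math.} 171 (2005), 33--66.

\bibitem{Hoppe} F.~M.~Hoppe. Supercritical multitype branching processes. {\it Ann. Probab.} 4 (1976), 393--401.

\bibitem{Kesten} H.~Kesten. Renewal theory for functionals of a Markov chain with general state space. {\it Ann. Probab.} 2 (1974), 355--386.

\bibitem{KS} H.~Kesten and B.~P.~Stigum. A limit theorem for multidimensional Galton--Watson processes. {\it Ann. Math. Statist.} 37 (1966), 1211--1223.

\bibitem{Liu} Z.~Liu, Y.~Wang, Y.~Chu and Y.~Li. Asymptotic properties of a branching-type overloaded polling network. arXiv:1701.04184, 2017.

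\bibitem{MMPP} I.~MacPhee, M.~Menshikov, D.~Petritis and S.~Popov. Polling systems with parameter regeneration, the general case. {\it Ann. Appl. Probab.} 18 (2008), 2131--2155.

\bibitem{MMPV} I.~MacPhee, M.~Menshikov, S.~Popov and S.~Volkov. Periodicity in the transient regime of exhaustive polling systems. {\it Ann. Appl. Probab.} 16 (2006), 1816--1850.

\bibitem{Melfi} V.~F.~Melfi. Nonlinear Markov renewal theory with statistical applications. {\it Ann. Probab.} 20 (1992), 753--771.

\bibitem{RFZ} M.~Remerova (Frolkova), S.~Foss and B.~Zwart. Random fluid limit of an overloaded polling model. {\it Adv. Appl. Probab.} 46 (2014), 76--101. We refer to the version arXiv:1301.4362.

\bibitem{Resing} J.~A.~C.~Resing. Polling systems and multitype branching processes. {\it Queueing Systems} 13 (1993), 409--426.

\bibitem{Takagi} H.~Takagi. {\it Analysis of Polling Systems}. MIT Press, 1986.

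\bibitem{Vatutin} V.~Vatutin. Polling systems and multitype branching processes in random environment counted by random characteristics. arXiv:0910.0943, 2009.

\bibitem{Wang} Y.~Wang, Z.~Liu, Y.~Chu and Y.~Li. An asymptotic property of branching-type overloaded polling networks. {\it Open Math.} 17 (2019), 1476--1489.

\bibitem{Wijk} A.~C.~C.~van Wijk, I.~J.~B.~F.~Adan, O.~J.~Boxma and A.~Wierman. Fairness and efficiency for polling models with the $\kappa$-gated service discipline. {\it Performance Evaluation} 69 (2012), 274--288.

\end{thebibliography}

\end{document}
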